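# Collision-free symbolic dynamics for the N-centre problem at negative energies, in the plane and in space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider the $N$-centre problem in $\mathbb R^d$, $d\in\{2,3\}$:
$$\ddot x=\nabla V(x),\qquad \tfrac12|\dot x|^2-V(x)=h,\qquad V(x)=\sum_{j=1}^N\frac{m_j}{\alpha|x-c_j|^\alpha}.$$
Here $1\le\alpha<2$, $N\ge2$, $m_j>0$, and the centres are distinct. Put the origin at the centre of mass, and let $M=\sum m_j$ and $\rho=\max|c_j|$.

### Known results

**In the plane.** Soave and Terracini [ST] proved that, for $h<0$ sufficiently close to $0$, every periodic sequence of partitions of the centres is followed by a periodic orbit. This orbit alternates passages among the centres with far excursions. They deduced a symbolic dynamics. Their energy threshold is not explicit, and for $\alpha=1$ the orbits of symmetric sequences may collide. Soave [S] avoids collisions by discarding such sequences. Barutello, Canneori and Terracini [BCT] treat anisotropic potentials, again for small $|h|$.

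Bolotin and Kozlov [BK] find collision-free chaos inside any geodesically convex disc containing the centres, provided $N\ge3$, or $N=2$ and $\alpha\ge4/3$. These orbits make no excursions. Baranzini and Canneori [BC] give explicit codings for $N\ge3$ and $h>0$.

**In space.** For $\alpha=1$ and $N\ge3$, Bolotin and Negrini [BN] proved that the regularised flow has positive entropy at nonnegative energies. Knauf [K] obtained symbolic dynamics at large positive energies. Boscaggin, Dambrosio and Terracini [BDT] constructed zero-energy scattering orbits by min-max. I know of no result giving symbolic dynamics at negative energy for arbitrary masses and non-coplanar centres. The planar method fails there, because $\mathbb R^3\setminus\{c_j\}$ is simply connected.

### New results

Set
$$\beta=2-\alpha,\qquad a=\Big(\frac{\beta M}{2\alpha|h|}\Big)^{1/\alpha},\qquad \rho_\alpha=\alpha\rho\sqrt{\frac{\alpha+1}{2\beta}},\qquad h_*=-\frac{\beta M}{2\alpha(5\rho_\alpha)^\alpha}.$$
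Thus $h_*\le h<0$ means $a\ge5\rho_\alpha$. In the Newtonian case, $h_*=-M/(10\rho)$.

Let $R=0.9a$ and $D=\{|x|\le R\}$. We use the following terms.

- A *passage* is a piece of orbit in $D$ that meets $\partial D$ exactly at its two ends.
- An *excursion* is a piece of orbit outside $D$, with ends on $\partial D$, on which $|x|$ has a single critical point, the *apocentre*.
- For orbits that alternate passages and excursions, $F$ maps the state at one apocentre to the state at the next.

**Theorem 1 (space).** There is a universal constant $\kappa>0$ with the following property. Let $d=3$, $\alpha=1$ and $N\ge3$, with arbitrary masses and positions, and let $-\kappa M/\rho\le h<0$. Then there are an integer $m$, a compact set $\Lambda=F^m(\Lambda)$ of apocentre states, and a continuous surjection $\Lambda\to\{0,1\}^{\mathbb Z}$ intertwining $F^m$ with the shift. Moreover:

- the orbits through $\Lambda$ stay a positive distance from the centres;
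- every $n$-periodic sequence has a preimage fixed by $F^{mn}$.

In particular, there is a compact collision-free invariant set of positive entropy. The number of geometrically distinct collision-free periodic orbits grows at least exponentially with the period.

In the plane, call a passage *simple* if it has no collisions and no self-intersections, except that its two ends may coincide. Let $\mathcal P$ be the set of partitions of the centres into two nonempty sets. An orbit *realises* $(P_i)\in\mathcal P^{\mathbb Z}$ if it alternates passages and excursions, and its $i$-th passage is simple and separates the centres according to $P_i$. Such an orbit is collision-free.

**Theorem 2 (plane).** Let $d=2$, $(\alpha,N)\ne(1,2)$ and $h_*\le h<0$.

1. Every $n$-periodic sequence in $\mathcal P$ is realised by a periodic orbit with $n$ passages per period. If $N\ge3$, it is realised by infinitely many geometrically distinct orbits, each with exactly $n$ passages in its minimal period.
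2. If $N\ge3$, then for every $k\geq 1$ there is a compact $F$-invariant set on which $F$ is semiconjugate to the full shift over $\mathcal P\times\{1,\dots,k\}$. Each of its orbits realises the $\mathcal P$-component of its code.

Compared with the main theorem of [ST], Theorem 2 gives an explicit energy range, removes both collision alternatives, and gives infinitely many orbits for each sequence.

**The threshold is sharp up to a factor depending only on $\alpha$.** For $\alpha=1$ this factor is at most $10$. To see this, let $N\ge3$ and $h<-M/(\alpha\rho^\alpha)$. Put $N-1$ tiny masses on $|x|=\rho$ and the remaining mass near $0$. Then $\{V+h\ge0\}$ lies in $N$ disjoint round discs, each containing one centre. The passages of a given orbit can cut off only the centre in its own disc. So no nonconstant sequence is realised, whatever radius is chosen for $D$.

For $N=2$ there is only one partition, so Theorem 2 gives no chaos. The next result covers the range $1<\alpha<4/3$ left by [BK].

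**Theorem 3 (two centres).** Let $d=2$, $N=2$, $1<\alpha<2$ and $h\ge h_*$. Then the energy level contains a compact collision-free invariant set with positive entropy and infinitely many periodic orbits.

Hence the planar problem is chaotic for all $h\in[h_*,0)$, $\alpha\in[1,2)$ and $N\geq2$, apart from Euler's integrable case $(\alpha,N)=(1,2)$. I do not compute $\kappa$, and I do not treat $\alpha>1$ in space.

### Method and conventions

The splitting into inner and outer arcs comes from [ST]. Section 2 replaces their perturbative outer analysis by a change of variables in which excursions minimise a Tonelli action. In space, passages near the centres are unstable because $V$ is harmonic. This makes mountain-pass values differentiable from above, so they can be glued by minimisation.

Orbits are geodesics of the Jacobi metric $2(V+h)|dx|^2$, and "length" means Jacobi length. For $\alpha=1$, orbits are continued through collisions by reflection until collisions have been excluded.

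A function $f$ has *upper differential* $p$ at $z$ if $f(z+\delta)\le f(z)+p\cdot\delta+o(|\delta|)$. At a minimum, every upper differential vanishes.

## 2. Excursions

Assume $h_*\le h<0$. Write
$$r=|x|,\quad y=r/a,\quad x=Re^s\theta\ \ (\theta\in S^{d-1}),\quad w=x\cdot\dot x,\quad L=r^2\dot\theta .$$
In the time $d\tau=dt/r^2$,
$$w^2+|L|^2=\Phi(s,\theta):=2r^2(V+h),\qquad s'=w,\qquad w'=\tfrac12\Phi_s .$$
The Liouville form is $w\,ds+L\cdot d\theta$. When the ends of a passage move on $\partial D$, the first variation of its length is
$$L^+\cdot\delta\theta^+-L^-\cdot\delta\theta^-, \tag{1}$$
where $-$ marks the start and $+$ the end.

Call a passage *deep* if it meets $\{y\le1/2\}$. Put $K=2\beta Ma^\beta/\alpha$. Let $\mathcal K$ be the compact set of states of energy $h$ that have $s\ge0$ and satisfy $y\ge1.06$ or $w^2\ge0.027K$.

**Lemma 2.1.**

(a) $V+h>0$ on $D$, and $\Phi_s>0$ for $0.5\le y\le0.9$. In particular, $\partial D$ is strictly geodesically convex.

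(b) $s\Phi_{ss}-\Phi_s<0$ for $s\ge0$.

(c) $w^2-\frac12s\Phi_s>0$ on $\mathcal K$.

(d) After a deep passage, the orbit stays in $\mathcal K$ as long as $w\ge0$.

*Proof.* On $D$ we have $V\ge M/(\alpha(1.1a)^\alpha)>|h|$. For $r>\rho$, the Gegenbauer expansion gives
$$V=\frac{M}{\alpha r^\alpha}\Big(1+\sum_{n\ge2}f_n(\theta)(\rho/r)^n\Big),\qquad |f_n|\le\frac{(\alpha)_n}{n!}.$$
The term $n=1$ vanishes by the choice of origin.

Let $k=\rho_\alpha/\rho\ge\alpha$. Then
$$\frac{n-\beta}{\beta}\,\frac{(\alpha)_n}{n!}\le(n-1)k^n\qquad(n\geq 2).$$
Equality holds for $n=2$. The induction step uses $\frac{n+1-\beta}{n-\beta}\le\frac n{n-1}$ and $\frac{\alpha+n}{n+1}\le k$. Therefore
$$\Phi_s=Ky^\beta(1+\varepsilon_1-y^\alpha),\qquad \Phi_{sss}=Ky^\beta(\beta^2+\varepsilon_3-4y^\alpha),$$
where
$$|\varepsilon_1|\le(5y-1)^{-2}\quad(y\ge0.5),\qquad |\varepsilon_3|\le\sum_{n\geq2} n^2(n-1)4^{-n}=\tfrac89\quad(y\ge0.9).$$

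The concave function $q(y)=1-y-(5y-1)^{-2}$ is positive at $0.5$ and at $0.9$. This proves (a).

For $y\ge0.9$ we have $\Phi_{sss}<0$. So $s\Phi_{ss}-\Phi_s$ is negative at $s=0$ and decreasing, which proves (b).

For $y\ge1.06$ we have $\Phi_s<0$. For $0.9\le y\le1.06$,
$$\tfrac12s\Phi_s\le\tfrac12\log(1.06/0.9)\cdot1.06\cdot0.272\,K<0.024K.$$
This proves (c).

For (d), start at the last point of the passage with $y=1/2$. There $w\ge0$. While $w>0$,
$$\frac{d(w^2)}{dy}=Ky^{1-\alpha}(1+\varepsilon_1-y^\alpha).$$
We bound the change of $w^2$ on three intervals.

- On $[0.5,0.9]$ the gain is at least $K\int_{0.5}^{0.9}q>0.0438K$.
- On $[0.9,1]$ the loss is at most $0.1\cdot\frac{10}9\cdot3.5^{-2}K<0.0091K$.
- On $[1,1.06]$ the loss is at most $K\int_1^{1.06}(y^2-1+\frac1{16})\,dy<0.0075K$.

So $w^2>0.027K$ from $y=0.9$ until $y=1.06$. ∎

**Lemma 2.2.** There is a Tonelli Lagrangian $\mathscr L(\varphi,\theta,\theta')$ on $[0,\pi]\times TS^{d-1}$, invariant under $(\varphi,\theta')\mapsto(\pi-\varphi,-\theta')$, with the following properties.

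(a) After a deep passage the orbit rises to a nondegenerate apocentre. On this *half-excursion*, parametrised by $\varphi\in[0,\pi/2]$, the direction $\theta$ is an extremal of $\mathscr L$ with momentum $L$. Its action equals the length of the half-excursion.

(b) An apocentre state arising in this way, or its time reverse, is determined by $(\theta,L)$.

(c) Suppose an extremal on $[0,\pi]$ starts with the exit data $(\theta,L)$ of a deep passage and ends with the entry data of a deep passage. Then it represents a true excursion joining the two passages.

*Proof.* For $s\ge0$ put $(s,w)=\sqrt{2J}(\sin\varphi,\cos\varphi)$. Then $w\,ds=J\,d\varphi+\frac12d(sw)$, and the energy relation becomes
$$|L|^2=\Psi(J,\varphi,\theta):=\Phi(\sqrt{2J}\sin\varphi,\theta)-2J\cos^2\varphi .$$
Direct computation and Lemma 2.1(b) give
$$\frac{d\varphi}{d\tau}=-\tfrac12\Psi_J=\frac{w^2-\frac12s\Phi_s}{2J},\qquad \Psi_{JJ}=\frac{s(s\Phi_{ss}-\Phi_s)}{4J^2}\le0 .$$
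Also $\Psi>0$ at $J=0$, and $\Psi\to-\infty$ as $J\to\infty$.

Hence the part of the energy level where $\Psi_J<0$ is a graph $J=-H(\varphi,\theta,|L|)$. The function $H(\varphi,\theta,l)$ is defined on the open set $\mathcal U=\{l^2<\sup_J\Psi\}$ and is smooth in $(\varphi,\theta,l^2)$. Differentiating $l^2=\Psi$ twice gives
$$H_{ll}=-\frac{2-\Psi_{JJ}J_l^2}{\Psi_J}>0 .$$
On this graph the Liouville form is $L\cdot d\theta-H\,d\varphi+\frac12d(sw)$. So the orbits there solve Hamilton's equations for $H$, with time $\varphi$. By Lemma 2.1(c), the graph contains $\mathcal K$.

Consider the set of $(\varphi,\theta,l)$ such that $l=0$, or $|l|\le|L|$ for some state of $\mathcal K$ over $(\varphi,\theta)$. It is a compact subset of $\mathcal U$. Take a cutoff $0\le\chi\le1$, compactly supported in $\mathcal U$ and equal to $1$ near this set. Choose it even in $l$ and invariant under $\varphi\mapsto\pi-\varphi$. Define $\hat H$ by
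$$\hat H_{ll}=\chi H_{ll}+1-\chi,\qquad \hat H=H\ \text{ and }\ \hat H_l=0\ \text{ at }l=0 .$$
Then $\hat H(\varphi,\theta,|L|)$ is smooth, uniformly convex in $L$, and equal to $H$ near $\mathcal K$. Its flow is complete, because $\partial_\theta\hat H=O(1+|l|)$. Let $\mathscr L$ be its Legendre transform.

On $\mathcal K$, $d\varphi/d\tau$ has a positive lower bound. By Lemma 2.1(d), the orbit therefore reaches $\varphi=\pi/2$ inside $\mathcal K$. Since $sw=0$ at both ends, action and length agree. This proves (a), and (b) is the graph property.

In (c), the first half of the extremal is a true orbit by (a). The second half is a true orbit by time reversal. The two halves match by (b). ∎

We use the standard facts on Tonelli Lagrangians. In each homotopy class with fixed ends the action has a minimiser, minimisers are extremals, and the first variation at the ends is given by (1).

## 3. Proof of Theorem 1

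Rescale so that $M=a=1$. Then $h=-1/2$, $R=0.9$ and $\rho\le2\kappa$. Put
$$r_1=R/100,\qquad B=\{r\le\rho\},\qquad \ell_0=2\operatorname{dist}(\partial D,B),$$
the distance being the Jacobi distance.

As $\rho\to0$, $V\to1/r$ smoothly on $\{r\ge r_1/2\}$, uniformly in $N$, the masses and the positions. So every smallness condition on $\rho$ below is universal.

### 3.1 The path space

Change the Jacobi metric outside $D$ so that $\Phi_s>0$ for all $s\ge0$. It is then complete at infinity, and geodesics with ends on $\partial D$ stay in $D$. This change is used only to construct passages.

We use a global Kustaanheimo–Stiefel regularisation, as in [BN]. Take a circle bundle over $\mathbb R^3\setminus\{c_j\}$ that is the Hopf bundle $\mathbb C^2\setminus0\to\mathbb R^3\setminus0$ near each centre, and add the origins. This gives a $4$-manifold $Q$ with a circle action and a quotient map $\pi:Q\to\mathbb R^3$. There is one fixed point over each centre.

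Near the fixed point over $c_j$ we have $|\pi(z)-c_j|=|z|^2$. The metric $8|z|^2(V(\pi z)+h)|dz|^2$ is smooth there, and makes $\pi$ a Riemannian submersion for $z\neq0$. Extend its connection and fibre length by a partition of unity. We obtain a complete invariant metric on $Q$ for which $\pi$ is a Riemannian submersion off the fixed points.

Horizontal geodesics project to orbits of the same length. A geodesic through a fixed point satisfies $z(-t)=-z(t)$, so it projects to a collision with reflection.

For $x,x'\in\partial D$, let $\Omega=\Omega(x,x')$ be the Hilbert manifold of $H^1$ paths $u:[0,1]\to Q$ from $\pi^{-1}(x)$ to $\pi^{-1}(x')$. The energy $E(u)=\int_0^1|u'|^2$ is smooth. It satisfies the Palais–Smale condition, since $Q$ is complete and the fibres are compact. Its nonconstant critical points are the horizontal lifts of passages from $x$ to $x'$.

**Lemma 3.1.** For small $\rho$ there is $\ell_1<\ell_0$ such that every passage avoiding $\{r<r_1\}$ has length at most $\ell_1$.

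*Proof.* On $r_1\le r\le R$, $w$ is bounded and $w'$ has a positive lower bound. So these passages have bounded duration. As $\rho\to0$ they subconverge to Kepler arcs with pericentre at least $r_1$.

Along a Kepler arc of eccentricity $e$ we have $r=1-e\cos u$ and $dt=r\,du$. Its length in $D$ is $2(u_0+0.1\tan u_0)$, where $e\cos u_0=0.1$. This is strictly increasing in $e$, and our limit arcs have $e\le1-r_1$.

The value at $e=1$ is twice the radial Kepler distance from $0$ to $\partial D$. It is at most $\liminf\ell_0$, because $V\ge1/(r+\rho)$. ∎

**Lemma 3.2.** For small $\rho$, the Hessian of $E$ has a negative direction at every critical point whose projection meets $\{r<r_1\}$.

*Proof.* Suppose first that the geodesic passes through a fixed point at time $t_0$. Rotating only the part before $t_0$ leaves $E$ unchanged. So the Hessian vanishes on the field $Z$ that equals the Killing field before $t_0$ and is zero afterwards. If the Hessian were nonnegative, $Z$ would lie in its kernel and be a Jacobi field. This is impossible, since $Z\not\equiv0$ vanishes on an interval.

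Now suppose there is no collision. We use a trace argument of Bonnet–Myers type, suggested by the Ricci-flatness of Gibbons–Hawking metrics.

Put $U=\sqrt{2(V+h)}$ and parametrise the passage by Euclidean arclength. Its curvature vector is $\nabla^\perp U/U$. Let $\nu_1,\nu_2$ be an orthonormal normal frame, parallel in the normal bundle. For $f$ vanishing at the ends, the second variation of $\int U|dx|$ along $f\nu_i$ is
$$I_i=\int Uf'^2+f^2\big(\nabla^2U(\nu_i,\nu_i)-2(\partial_{\nu_i}U)^2/U\big).$$
Since $U^2$ is harmonic, $\Delta U=-|\nabla U|^2/U$. If $T$ is the unit tangent, then $U''=\nabla^2U(T,T)+|\nabla^\perp U|^2/U$. Hence
$$\sum_i\nabla^2U(\nu_i,\nu_i)=-U''-U'^2/U .$$
Substitute $f=g/\sqrt U$ and integrate by parts:
$$I_1+I_2=\int2g'^2-\frac{g^2}{U^2}\Big(\tfrac32U'^2+2|\nabla^\perp U|^2\Big)\le2\int\Big(g'^2-\frac3{16}\frac{|\nabla V|^2}{(V+h)^2}g^2\Big).$$

Let $g=1$ between the first and last times at which $r=r_1$. Each of the two remaining tails has Euclidean length at least $99r_1$. Let $g$ decrease linearly to $0$ over that length.

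At arclength $u$ along a tail, $r_1\le r\le r_1+u$. For small $\rho$ this gives $|\nabla V|/(V+h)\ge1/(2(r_1+u))$. Also $g\ge0.9$ for $u\le9r_1$. So each tail contributes to the last integral at most
$$\frac1{99r_1}-\frac3{64}\cdot0.81\cdot\frac{0.9}{r_1}<0 .$$
The middle part contributes at most $0$. Thus some $I_i$ is negative. Lifting that variation horizontally gives a negative direction for $E$. ∎

By the Palais–Smale condition, every component of a sublevel set $\{E<b\}$ contains a local minimiser. The two lemmas therefore give:

**(P)** Every component of $\{E<b\}$ contains a path with $E\le\ell_1^2$.

### 3.2 Mountain passes

Paths in $\Omega_0=\{E<\ell_0^2\}$ avoid $\pi^{-1}(B)$. A *sweep* is a continuous curve in $\Omega$ with both ends in $\Omega_0$. It defines a map of a square into $Q$ whose boundary avoids $\pi^{-1}(B)$.

Perturb this map off the fixed points and project it to $\mathbb R^3$. For $1\le j<k\le3$, let $\lambda_{jk}\in\mathbb Z_2$ be its intersection number with the segment $[c_j,c_k]$.

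The fixed points have codimension $4$, so homotopies can also be pushed off them. Hence $\lambda_{jk}$ is well defined, homotopy invariant, and additive under concatenation. The three segments form a cycle in the ball $B$, so
$$\lambda_{12}+\lambda_{13}+\lambda_{23}=0. \tag{2}$$

Sweeps with $\lambda_{jk}=1$ exist. Start from the projection of a minimiser of $E$, sweep once over a small sphere around $c_j$, and lift horizontally.

For $\lambda\in\{\lambda_{12},\lambda_{13},\lambda_{23}\}$ define
$$G_\lambda(x,x')=\inf\{\max\sqrt E:\ \text{sweeps with }\lambda=1\}\ \ge\ \ell_0 .$$
This is symmetric in $x$ and $x'$.

Call a critical point $\gamma$ *$\lambda$-optimal* if $E(\gamma)=G_\lambda^2$ and some sweep with $\lambda=1$ attains its maximal energy only once, at $\gamma$. Optimality is preserved by the circle action and by reversal. By Lemma 3.1, optimal passages are deep.

The next proof uses the idea, familiar from Calabi and Cao [CC], that optimal sweeps exist when there are no stable critical points in the way.

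**Proposition 3.3.**

(a) For all $x,x'$ and $\lambda$ there is a $\lambda$-optimal critical point.

(b) No critical point is optimal for all three $\lambda$.

(c) $G_\lambda$ is continuous. For every $\lambda$-optimal $\gamma$, formula (1) is an upper differential of $G_\lambda$ at $(x,x')$.

*Proof.* Let $c=G_\lambda^2$. Sweeps in $\{E<c\}$ have $\lambda=0$. By (P), any curve with ends in $\{E<c\}$ can be extended within $\{E<c\}$ to a sweep. The value of $\lambda$ does not depend on the extension. So $\lambda$ is defined, additive and homotopy invariant on all such curves.

*Boxes.* Let $\gamma$ be critical at level $c$. By Lemmas 3.1 and 3.2 it has a negative direction $v$. In a chart centred at $\gamma$, choose a box
$$\{z+tv:\ z\perp v,\ |z|<\eta,\ |t|\le\varepsilon\}$$
on which $E$ is strictly concave in $t$, and with $E<c$ on the faces $t=\pm\varepsilon$. Let $p_\gamma$ be its axis $t\mapsto tv$.

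Every point of the box with $E<c$ can be moved along $v$ or $-v$ to a face without increasing $E$. The box and its faces are convex. Therefore

> every curve in the box with ends in $\{E<c\}$ has $\lambda\in\{0,\lambda(p_\gamma)\}$. (3)

It follows that $\gamma$ is $\lambda$-optimal if and only if $\lambda(p_\gamma)=1$. For "if", extend $p_\gamma$ to a sweep. For "only if", apply (3) to a short piece of the sweep around its maximum.

(a) The critical set $\mathcal C$ at level $c$ is compact. Cover it by the interiors of finitely many boxes. Choose $\delta>0$ so that each ball of radius $5\delta$ centred on $\mathcal C$ lies in one of them. By the deformation lemma, some sweep with $\lambda=1$ lies in $\{E<c\}\cup N_\delta(\mathcal C)$.

Subdivide this sweep so that each piece either lies in $\{E<c\}$, or lies in $N_\delta(\mathcal C)$ and has diameter less than $\delta$. A subdivision point with $E\ge c$ lies in a $\delta$-ball centred on $\mathcal C$, and this ball contains points with $E<c$. Insert a detour inside the ball to such a point and back, and subdivide there instead.

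Now every piece has its ends in $\{E<c\}$, and lies in $\{E<c\}$ or in a box. Some piece has $\lambda=1$, so it lies in a box. By (3), the centre of that box is optimal.

(b) If $\gamma$ were optimal for all three $\lambda$, the three levels would equal $E(\gamma)$. A single extension of $p_\gamma$ would then have $\lambda_{12}=\lambda_{13}=\lambda_{23}=1$, contradicting (2).

(c) Regard $X,X'\in\mathfrak{so}(3)$ as vector fields. Multiply them by a radial cutoff that equals $1$ near $\partial D$ and is compactly supported off $B$, and lift them horizontally. Let $(Tu)(t)$ be the image of $u(t)$ under the time-one flow of $(1-t)X+tX'$.

Then $T$ maps $\Omega(x,x')$ onto $\Omega(e^Xx,e^{X'}x')$ and does not change intersections with $\pi^{-1}(B)$. Uniformly on sublevel sets,
$$E(Tu)=E(u)+D_u(X,X')+O(|X|^2+|X'|^2).$$
Here $D_u$ is linear, continuous in $u$, and bounded on sublevel sets.

By (P) we may restrict to sweeps whose ends have $E\le\ell_1^2$. For small $X,X'$, the map $T$ sends these to sweeps with the same $\lambda$. This gives continuity.

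Now apply $T$ to a sweep whose only maximum is $\gamma$. By compactness, the maximum of $E$ on the new sweep is at most $c+D_\gamma(X,X')+o(|X|+|X'|)$. Finally, $D_\gamma$ is $2\sqrt c$ times the expression (1). ∎

### 3.3 Gluing

Let $O(x,\xi)$ be the least $\mathscr L$-action on $[0,\pi/2]$ from $x/R$ to $\xi\in S^2$. Define
$$S_\lambda(\xi,\xi')=\min_{x,x'\in\partial D}\big[O(x,\xi)+G_\lambda(x,x')+O(x',\xi')\big],\qquad S_*=\min_\lambda S_\lambda .$$
These functions are continuous and symmetric.

At a minimising pair $(x,x')$, choose an optimal passage and two minimising extremals. The upper differentials in $x$ and $x'$ vanish, so the momenta match.

By Lemma 2.2, the three pieces form a true orbit segment of length $S_\lambda(\xi,\xi')$. It runs from an apocentre in direction $\xi$, through one deep passage, to an apocentre in direction $\xi'$. Call any segment of this shape a *cycle*. If $L,L'$ are its momenta at the two apocentres, then $(-L,L')$ is an upper differential of $S_\lambda$. The same statements hold for $S_*$.

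For $\mu\in\{\lambda_{12},\lambda_{13},\lambda_{23},*\}$ put $e_\mu=S_\mu-\min S_*\ge0$, and let $C$ bound all four functions. The *excess* of a cycle is its length minus $\min S_*$.

**Lemma 3.4.** There is $\delta>0$ such that, for all $\xi_0,\dots,\xi_3$,
$$e_{\lambda_{12}}(\xi_0,\xi_1)+e_{\lambda_{13}}(\xi_1,\xi_2)+e_{\lambda_{23}}(\xi_2,\xi_3)\ge\delta .$$

*Proof.* Otherwise, by compactness, all three terms vanish at some point. Each term is then at its minimum, so the three corresponding cycles have $L=L'=0$. They therefore start and end at rest.

By Lemma 2.2(b), each cycle starts in the state where the previous one ends, and so retraces it. Up to reversal, one passage is then optimal for all three $\lambda$. This contradicts Proposition 3.3(b). ∎

Fix an integer $q$ with $q\delta>2C$, and put $m=54q$. For $\omega\in\{0,1\}^{\mathbb Z}$ let
$$Z(\omega)=(\{0,1,3\}+9\mathbb Z)\cup\{5+9j:\omega_j=1\}.$$
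Define a word $(\mu_i)_{i\in\mathbb Z}$ as follows. For each $z\in Z(\omega)$, fill the *active block* $[6qz,\,6qz+3q)$ with $q$ copies of $\lambda_{12}\lambda_{13}\lambda_{23}$. Put $*$ everywhere else.

Suppose $\omega$ is $n$-periodic. Minimise $\sum e_{\mu_i}(\xi_i,\xi_{i+1})$ over $mn$-periodic sequences $(\xi_i)$, the sum being over one period. The momenta match at each $\xi_i$, so the cycles form a periodic orbit. Their excesses satisfy:

- **(A)** the sum over each active block is at least $q\delta$;
- **(B)** the sum over any interval of $*$'s is at most $2C$.

Property (A) is Lemma 3.4. For (B), replace the interior variables of the interval by $\xi,\xi',\xi,\xi',\dots$, where $e_*(\xi,\xi')=0$. Only the two end terms survive.

Let $Y$ be the set of initial states of cycles whose passage has length at most $\max_\lambda\max G_\lambda$. This set is compact, and $F$ and the excess are continuous on it. Indeed, the geodesic flow of $Q$ is smooth, $\partial D$ is strictly convex, and the apocentres are nondegenerate.

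Let $\Lambda$ consist of the states whose full $F$-orbit lies in $Y$ and satisfies (A) and (B) for some $\omega$. It is compact and $F^m$-invariant.

The excess of the block with $z=5+9j$ is at most $2C$ if $\omega_j=0$, and at least $q\delta$ if $\omega_j=1$. So $\omega$ is a continuous function on $\Lambda$ that intertwines $F^m$ with the shift. Its image is closed and contains all periodic sequences, so it is onto.

It remains to exclude collisions. An orbit with a collision is symmetric under time reversal, and so is its sequence of excesses. By (A) and (B), the mirror image of each active block then overlaps an active block.

Thus there is a real number $t$ such that, for each $z\in Z(\omega)$, some $z'\in Z(\omega)$ satisfies $|t-z-z'|<1/2$. The integer $T$ nearest to $t$ satisfies $T-Z(\omega)\subset Z(\omega)$. Taking $z=0,1$ shows that $T-1,T\in Z(\omega)$, which forces $T\equiv1\pmod 9$. Taking $z=3$ then gives an element of $Z(\omega)$ congruent to $7$. There is none.

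By compactness, the orbits through $\Lambda$ stay a positive distance from the centres. The return times are bounded, and a periodic orbit contains at most $mn$ apocentre states fixed by $F^{mn}$. This gives positive entropy and exponential growth. ∎

## 4. Proof of Theorem 2

### 4.1 Classes of arcs

Let $g_1,\dots,g_N$ be standard generators of $\pi_1(D\setminus\{c_j\})$, with boundary loop $b=g_1\cdots g_N$. Let $\Gamma=\mathbb Z_2*\dots*\mathbb Z_2$ be the quotient by the relations $g_j^2=1$.

Let $\tilde D\to D$ be the corresponding cover, branched with order two over the centres, as in [BK]. It is a simply connected surface. The group $\Gamma$ acts on it cocompactly, and freely off the branch points. Lift the Jacobi metric to $\tilde D$.

In the coordinate $x=c_j+z^2$ the metric is $8|z|^2(V+h)|dz|^2$. For $\alpha=1$ it is smooth. For $\alpha>1$ it is $1+o(1)$ times a flat cone of angle $2\pi(2-\alpha)<2\pi$, so shortest paths avoid the branch points.

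In both cases, by strict convexity, a shortest path between distinct boundary points is a smooth geodesic that meets the boundary only at its ends, transversally. It projects to a passage.

An *arc* is an injective piecewise smooth path in $D\setminus\{c_j\}$ that meets $\partial D$ exactly at its ends and separates the centres nontrivially.

The *class* of a path with ends on $\partial D$ is the $\Gamma$-orbit of the unordered pair of boundary components joined by its lift. Passages with collisions are lifted as geodesics. Equivalently, the class is a double coset $\langle b\rangle g\langle b\rangle$, taken up to inversion. The image of $g$ in $\mathbb Z_2^N/(1,\dots,1)$ is the partition. A passage in the class of an arc must meet $\{r\le\rho\}$, so it is deep.

**Lemma 4.1.** If $N\ge3$, each partition is induced by infinitely many classes of arcs.

*Proof.* Relabel the centres and choose the generators so that a given arc represents $g_1\cdots g_k$. Apply the $n$-th power of the Dehn twist around $c_k,c_{k+1}$. The new arc induces the same partition, and it represents
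$$g^{(n)}=g_1\cdots g_{k-1}(g_kg_{k+1})^{2n}g_k .$$
For $N\ge3$, powers of $b$ contain no subword $g_ig_jg_i$. So in the reduced word of $b^p(g^{(n)})^{\pm1}b^{p'}$, the longest subword alternating between two letters has length $4n+O(1)$, uniformly in $p$ and $p'$. ∎

**Lemma 4.2.**

(a) A shortest path with the same ends as the lift of an arc projects to an arc.

(b) Consider simple passages of bounded length, in the class of a fixed arc, whose lifts are shortest paths. A subsequence converges to a passage of that class whose lift is a shortest path. Either the limit is simple, or $\alpha=1$ and it runs along a simple path to a centre $c_j$ and back. In the second case its partition cuts off $c_j$ alone.

*Proof.* (a) This is Morse's crossing argument. Let $\tilde\gamma$ be the shortest path and let $g\ne1$. The paths $\tilde\gamma$ and $g\tilde\gamma$ have four distinct ends. Being shortest, they meet at most once, and transversally.

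Their intersection number mod $2$ depends only on their ends. It vanishes, because distinct lifts of the arc are disjoint. So $\tilde\gamma\cap g\tilde\gamma=\emptyset$ for all $g\neq1$. This excludes both self-intersections of the projection and branch points.

(b) Suitable lifts subconverge in $C^1$ to a shortest path $\tilde\gamma$. Transversal crossings persist under perturbation, so $\tilde\gamma$ has no transversal interior crossing with any $g\tilde\gamma$, $g\ne1$. If the two meet at an interior point, they therefore coincide. Then $g$ reverses $\tilde\gamma$ and fixes its midpoint, which must be a branch point. ∎

### 4.2 Minimisation

Fix classes of arcs $A_i$, $i\in\mathbb Z/n$. A *chain* consists of arcs $\gamma_i$ of class $A_i$, together with $H^1$ paths $\theta_i:[0,\pi]\to S^1\cong\partial D$ from the end of $\gamma_i$ to the start of $\gamma_{i+1}$. Its *cost* is the total length of the $\gamma_i$ plus the total $\mathscr L$-action of the $\theta_i$.

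A chain is a closed curve, so it has a vector $\nu\in\mathbb Z_2^N$ of winding numbers mod $2$ about the centres. Adding a full turn to one $\theta_i$ adds $(1,\dots,1)$ to $\nu$. So $\nu$ takes two values.

**Proposition 4.3.** For either value of $\nu$ there is a periodic orbit with winding vector $\nu$ that alternates excursions with passages of classes $A_1,\dots,A_n$. Each passage is as in the conclusion of Lemma 4.2(b). A reflection at $c_j$ counts as one turn around $c_j$.

If $\nu$ is not prescribed, the length of the $i$-th passage can be bounded in terms of $A_i$ alone.

*Proof.* Take a minimising sequence of chains. By Lemma 4.2(a), we may assume that each $\gamma_i$ lifts to a shortest path. We may also assume that each $\theta_i$ minimises the action in its homotopy class.

If $\nu$ is free, we may further bound the length of $\gamma_i$ in terms of $A_i$. Indeed, sliding the ends of one fixed arc in a collar joins any two distinct boundary points within its class, with bounded length.

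A subsequence converges to passages $\gamma_i$ and extremals $\theta_i$ whose total cost is the infimum. Each limit passage can be turned back into an arc at arbitrarily small cost, so we may vary the passages one at a time.

Let $L^\pm$ be the end momenta of $\gamma_i$, and $\hat L^\pm$ those of the adjacent extremals. Moving the ends of $\gamma_i$ by angles $\delta^\pm$ changes the cost by
$$(\hat L^--L^-)\delta^-+(L^+-\hat L^+)\delta^++o(|\delta|). \tag{4}$$
There are three cases.

*The passage is an arc.* All small $\delta^\pm$ are allowed, so $L^\pm=\hat L^\pm$.

*The passage goes to a centre and back.* For any small $\delta^-\ne\delta^+$, displace the two strands near the boundary accordingly. Then push them apart in the same order along their whole length, and join them around the centre. This last step costs arbitrarily little. It gives an arc and leaves the class and $\nu$ unchanged. So (4) again gives $L^\pm=\hat L^\pm$.

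*The passage is a simple loop.* Its two strands have different directions at the base point, so $\mu=L^-+L^+\ne0$. Take $\delta^-=t=-\delta^+$.

If $\mu t>0$, this moves the strands apart and gives an arc that is shorter by $\mu t+o(t)$. If $\mu t<0$, do the same with the reversed loop, which has the same class and gives the same $\nu$. In both cases the cost changes by
$$-|\mu t|+(\hat L^-+\hat L^+)t+o(t).$$
This is negative for one sign of $t$, so this case does not occur.

All momenta therefore match, and Lemma 2.2(c) turns the chain into an orbit. ∎

### 4.3 Conclusion

*Part 1.* If $N=2$, then $\alpha>1$ and Proposition 4.3 suffices.

If $N\ge3$, use Lemma 4.1 to choose pairwise distinct classes $A_i$ inducing the $P_i$. Suppose $\alpha=1$ and passage $i$ has a collision. Then the orbit is symmetric under time reversal about that collision, so $A_{i-1}=A_{i+1}$. This is impossible for $n\ge3$.

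For $n\le2$, the symmetry makes every passage its own reverse, hence a collision passage. The contributions of the excursions to $\nu$ cancel. So $\nu$ is the sum of the basis vectors of the centres cut off by $P_1,\dots,P_n$. As $N\ge3$, this vector is determined by the sequence. Prescribing a different value of $\nu$ excludes collisions.

The minimal period contains $n$ passages, because the $A_i$ are distinct. Different sets of classes give geometrically distinct orbits, and there are infinitely many choices.

*Part 2.* Choose pairwise distinct classes $A(P,j,l)$ inducing $P$, for $P\in\mathcal P$, $1\le j\le k$ and $l\in\mathbb Z/3$. Let $C$ be a common length bound from Proposition 4.3.

Consider the orbits that alternate excursions and passages, and whose $i$-th passage

- is simple, has length at most $C$, and lifts to a shortest path;
- has class $A(P_i,j_i,l_i)$, where $l_{i+1}=l_i+1$.

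A limit of such orbits has no collision, since $l_{i-1}\ne l_{i+1}$. By Lemmas 4.2(b) and 2.2, their apocentre states form a compact $F$-invariant set. The code $(P_i,j_i)_i$ is continuous on it.

By Proposition 4.3, applied with a period divisible by $3$, every periodic code occurs. Hence every code occurs. ∎

## 5. Proof of Theorem 3

The proof is a constrained minimisation in the style of Aubry–Mather theory.

Use the disc $D$ associated with $h_*$. Positivity of $V+h$ and strict convexity of $\partial D$ persist as $h$ increases. The line through the two centres is an axis of symmetry.

Slit $D$ along the two parts of this axis that join the centres to $\partial D$. We obtain a closed disc $\Pi$ with two *walls* $W_0,W_1$, each formed by the two sides of a slit. Parametrise each wall by the signed distance from its tip, positive on the upper side.

The sides of the walls are geodesics. The angle at each tip is $\vartheta=\pi(2-\alpha)<\pi$, and the other corners are right angles. So shortest paths in $\Pi$ from $W_0$ to $W_1$ are geodesics that meet $\partial\Pi$ only at their ends.

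For $x,y$ on opposite walls, let $e(x,y)\ge0$ be their distance in $\Pi$ minus the distance between the walls. This function has three properties.

**(i)** $e(|x|,|y|)\le e(x,y)=e(-x,-y)$. This follows by folding and reflecting.

**(ii)** $e(x\wedge x',y\wedge y')+e(x\vee x',y\vee y')\le e(x,y)+e(x',y')$. This holds because paths with linked ends cross.

**(iii)** There are $\eta,\delta>0$ such that, whenever $|x|\le\eta$, any sum $e(x,y)+e(x,y')$ can be lowered by $\delta$ by moving $x$.

To prove (iii), work first in a flat sector of angle $\vartheta$. Two points at distance $t$ from the vertex are joined by a path that touches a suitable side and has length at most $2t\sin(\vartheta/2)<2t$. For fixed small $t$, this gives a uniform saving at $x=0$ in the true metric. Continuity extends it to small $|x|$.

By (i) and (ii), $e$ has a least zero $z=(z_0,z_1)$ in the quadrant $x,y\ge0$. By (iii), $z_0,z_1>\eta$.

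Consider chains $x_n\in W_{n\bmod2}$ with cost $\sum e(x_n,x_{n+1})$. We write $x_n=\pm z$ for $x_n=\pm z_{n\bmod 2}$. Let $E_0$ be the infimum of the costs of finite chains from $z$ to $-z$.

Fix such a chain of cost less than $E_0+\delta/4$, and call it the *kink*. By (i) we may assume that it changes sign just once. Reflecting, reversing and translating it, we can place the sign change at any index and in either direction.

Let $(\sigma_n)$ be a nonconstant periodic sequence of signs whose runs all have length at least $k_0$. Minimise the cost over periodic chains with $\sigma_nx_n\ge0$, using an even period. By (ii), truncating to $|x_n|\le z_{n\bmod2}$ does not increase the cost, so we assume this bound. Below, $o(1)$ refers to $k_0\to\infty$ and is uniform in $\sigma$.

Comparison with $\pm z$ shows that each run costs at most $2\max e$. So its middle third contains a term of size $o(1)$. Since $z$ is the least zero, the middle third contains an index $p$ with $x_p$ within $o(1)$ of $\sigma_pz$. Mark one such index in each run.

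Between consecutive marked indices the cost is at most $E_0+\delta/4+o(1)$, by comparison with the kink. Suppose $|x_n|\le\eta$ at some index between them. Apply (iii) there, and move the two marked points to $\pm z$. This gives a chain from $\pm z$ to $\mp z$ of cost at most $E_0-3\delta/4+o(1)$. For large $k_0$ this is impossible.

Fix such a $k_0$. Then $|x_n|>\eta$ for all $n$, so the sign constraints are inactive. No $x_n$ is an outer end of a wall, since moving it inward would shorten both adjacent paths. The shortest paths therefore obey the law of reflection at every $x_n$.

Reflect every second path in the axis. The result is a collision-free periodic orbit that crosses the two slits alternately. Between crossings $n$ and $n+1$, it crosses the segment $(c_1,c_2)$ exactly when $\sigma_n\ne\sigma_{n+1}$. Indeed, if the signs agreed, folding would turn a crossing into a corner of a shortest path.

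The shortest paths with $|x|,|y|\ge\eta$ form a compact family that avoids the centres. So the closure of the union of these orbits is compact and collision-free, and its return times to the slits are bounded.

Recording the crossings of $(c_1,c_2)$ semiconjugates the return map onto the subshift of $0$–$1$ sequences whose $1$'s are at least $k_0$ apart. This subshift has entropy at least $(\log2)/k_0>0$. ∎
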